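\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\begin{document}
\title{Loop spaces of closed manifolds and reciprocal Perron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P62, 55P35, 16S37, 11R06}
\keywords{Rational homotopy, loop space, Poincar\'e duality, Koszul algebra, Perron number}

\begin{abstract}
We show that a reciprocal integer polynomial with a simple dominant positive root becomes, once its roots are raised to a suitable power, the inverse of the loop space Poincar\'e series of a highly connected closed smooth manifold. This solves a realization problem of Bai, Liu, Liu and Yang for reciprocal Perron numbers of every degree. It follows that the exponential growth rates of the loop space homology of coformal simply-connected closed manifolds are exactly the bi-Perron units.
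\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the rates at which the loop space homology of a coformal closed manifold can grow, and we realize prescribed Poincar\'e series by such manifolds. For a simply-connected space $X$ of finite type put
\[P_X(t)=\sum_j\dim H_j(\Omega X;\Q)\,t^j,\]
and let $\lambda(X)$ be the inverse of the radius of convergence. A \emph{Perron number} is a real algebraic integer $\alpha>1$ whose other conjugates have modulus less than $\alpha$. It is \emph{reciprocal} if $\alpha^{-1}$ is one of them. If $\alpha_1,\ldots,\alpha_d$ are all the conjugates of $\alpha$, set
\[F_{\alpha,N}(t)=\prod_{i=1}^d(1-\alpha_i^Nt^N).\]

Bai, Liu, Liu and Yang \cite{BLLY} proved that $1/F_{\alpha,N}$ is the series $P_X$ of a finite coformal complex for all large $N$, and asked which of these series admit realizations with Poincar\'e duality. They showed that a coformal realization of this kind forces $\alpha^N$ to be reciprocal. In the other direction they found one when the intermediate coefficients of $F_{\alpha,N}$ are nonpositive and satisfy a parity condition, and also, for infinitely many $N$, when $\alpha$ is reciprocal of degree four. If all four conjugates are positive, their spaces are only rational Poincar\'e duality complexes. The existence of highly connected closed smooth realizations in this case is left open in \cite[Section 1.2]{BLLY}.

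We prove that reciprocity is the only obstruction, in every degree.
\begin{itemize}
\item For \emph{every} reciprocal Perron number $\alpha$ there are infinitely many $N$ for which $1/F_{\alpha,N}$ is the loop space series of an $N$-connected, formal and coformal, closed smooth manifold (Corollary \ref{perron}). Irreducibility plays no role here, cf.\ Theorem \ref{main}.
\item A real number $\lambda>1$ equals $\lambda(M)$ for a coformal simply-connected closed manifold $M$ if and only if it is an algebraic unit with all its conjugates in the annulus $\lambda^{-1}\leq|z|\leq\lambda$ (Theorem \ref{growth}).
\end{itemize}
The exponents $N$ we obtain form a set with bounded gaps. We do not determine all possible exponents.

The manifolds come from Koszul Frobenius algebras generated in odd degree. We build these by removing a neighbourhood of a torus from each of two algebras and gluing what remains. This is an instance of the connected sum of Ananthnarayan, Avramov and Moore \cite{AAM}, and its effect on Hilbert series is modelled on the edge subdivisions used by Gal \cite{Gal}. Conjugates of $\alpha$ on the unit circle require one further piece, an algebra whose $\gamma$-vector has a negative entry. The idea of obtaining such an algebra as a trivial extension is due to D'Al\`{\i} and Venturello \cite{DV}.

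Section 2 collects criteria for the Koszul property and passes from algebras to manifolds. The gluing operations are introduced in section 3, and section 4 describes a large set of Hilbert series that they produce. The realization theorems are proved in section 5.

\subsection{Notation and conventions}
Homology is taken with rational coefficients. An \emph{algebra} is a finite-dimensional, graded commutative $\Q$-algebra $A=\bigoplus_{i\geq0}A_i$ with $A_0=\Q$, and $H_A(t)$ is its Hilbert polynomial. Ideals and modules are graded, and $K(-j)$ denotes the module $K$ with degrees raised by $j$. The trivial extension of $A$ by $K$ is written $A\ltimes K$. We denote by $\Sigma_g$ the cohomology algebra of the closed oriented surface of genus $g\geq1$. A polynomial $Q$ of degree $d$ is called \emph{reciprocal} if $u^dQ(1/u)=\pm Q(u)$.

\section{Koszul algebras and manifolds}
\subsection{Criteria for the Koszul property}
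An $A$-module $K$ is \emph{linear} if $\Tor^A_i(K,\Q)$ is concentrated in degree $i$ for all $i$. The algebra $A$ is \emph{Koszul} if $\Q$ is linear. A Koszul algebra is generated by $A_1$, and its Koszul dual $A^!$ has Hilbert series $1/H_A(-t)$. Since $A$ is graded commutative, $A^!$ is the enveloping algebra of a Lie algebra $L_A$ generated by $A_1^*$.

We use the following standard facts, for which see \cite{PP}. Exterior algebras, the algebras $\Sigma_g$ and the algebras $\Q\ltimes\Q(-1)^n$ are Koszul. Tensor products of Koszul algebras are Koszul, and external tensor products of linear modules are linear. If $A$ has a finite multiplicative filtration by graded subspaces with Koszul associated graded algebra, then $A$ is Koszul.

The next criteria are also of a familiar kind, cf.\ \cite{Her} and \cite[Chapter 2]{PP}. We include proofs in the form needed here.

\begin{prop}\label{koszul}\
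\begin{enumerate}
\item If an exterior algebra $T$ is a retract of a Koszul algebra $A$, then $T$ is a linear $A$-module.
\item If $A$ is Koszul and a quotient algebra $\bar A$ is a linear $A$-module, then $\bar A$ is Koszul.
\item Let $I_1,I_2$ be ideals of $A$, possibly equal, such that $I_1I_2=0$ and both algebras $A/I_s$ are Koszul. If $I_1(1)$ is linear over $A/I_2$ and $I_2(1)$ is linear over $A/I_1$, then $A$ is Koszul.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The retraction induces a split injection $L_T\to L_A$, so $A^!$ is a free $T^!$-module by the Poincar\'e--Birkhoff--Witt theorem. The groups $\Tor^A(T,\Q)$ are the homology of the Koszul complex $T\otimes(A^!)^*$, in which $T_j\otimes(A_i^!)^*$ contributes to $\Tor_i$ in degree $i+j$. The graded dual $T^*\otimes A^!$ is the Koszul complex computing $\Tor^{T^!}(\Q,A^!)$, with $T_j^*\otimes A^!$ in homological degree $j$. By freeness there is no homology for $j>0$.

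(2) The $\bar A$-module $\Tor_q^A(\bar A,\Q)$ lies in the single degree $q$ and is therefore trivial. The change of rings spectral sequence thus reads
\[E^2_{pq}=\Tor_p^{\bar A}(\Q,\Q)\otimes\Tor_q^A(\bar A,\Q)\Rightarrow\Tor^A_{p+q}(\Q,\Q).\]
Suppose that $E^2_{p0}$ has a nonzero element of degree greater than $p$, with $p$ minimal. The targets of the differentials leaving $E_{p0}$ lie in degree $p-1$. Hence this element survives, which is impossible since $A$ is Koszul.

(3) Let $\mathcal L$ be the class of $A$-modules that are linear modules over $A/I_1$ or over $A/I_2$. For $K\in\mathcal L$, linear over $A/I_s$, let $K'$ be the kernel of a minimal free cover $A^b\to K$. There is an exact sequence
\[0\to I_s^{\oplus b}\to K'\to K''\to0,\]
where $K''$ is the first syzygy of $K$ over $A/I_s$. Both $I_s^{\oplus b}(1)$ and $K''(1)$ belong to $\mathcal L$. Since $\Tor_i^A(K,\Q)=\Tor^A_{i-1}(K',\Q)$ for $i\geq1$, induction on $i$ shows that all members of $\mathcal L$ are linear over $A$. One of them is $\Q$.
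\end{proof}

\subsection{From algebras to manifolds}
An algebra $A$ is \emph{Frobenius of degree $n$} if there is an isomorphism $\int:A_n\to\Q$, extended by zero to the other degrees, for which the pairing $\int ab$ is nondegenerate.

\begin{defi}
A Frobenius algebra of degree $2k$ is \emph{split} if $A_k$ has an isotropic subspace of half its dimension. A split Koszul Frobenius algebra of degree $2k$ is called \emph{admissible of rank $k$}.
\end{defi}

Splitness is automatic for odd $k$. For even $k$ it says that the form on $A_k$ is zero in the Witt group $W(\Q)$. It does not depend on the choice of $\int$.

\begin{prop}\label{manifold}
Let $A$ be admissible of rank $k\geq1$ and let $m\geq2$ be even. Then there is an $m$-connected closed smooth manifold $M$ of dimension $2k(m+1)$ which is formal and coformal and satisfies $P_M(t)=1/H_A(-t^m)$.
\end{prop}
\begin{proof}
Place $A_i$ in degree $i(m+1)$. As $m+1$ is odd, the result is still graded commutative. It is the cohomology of a formal $m$-connected rational space $X$, which satisfies Poincar\'e duality in dimension $n=2k(m+1)$. By Berglund's theorem \cite{Ber}, a simply-connected formal space of finite type with Koszul cohomology is coformal, and its loop space homology is the Koszul dual algebra. Thus $H_*(\Omega X)=A^!$, with generators in degree $m$, and $P_X(t)=1/H_A(-t^m)$.

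It remains to find an $m$-connected manifold of this rational homotopy type. If $k=1$ then $A\cong\Sigma_g$ for some $g$, and we take the connected sum of $g$ copies of $S^{m+1}\times S^{m+1}$.

For $k\geq2$ we follow the argument of Sullivan \cite[Section 13]{Sul} and Barge \cite{Bar}, keeping track of connectivity. Since $X$ is rational, the stable Hurewicz map $\pi_n^s(X)\to H_n(X)$ is bijective. So a fundamental class is represented by a map $f:M\to X$ from a closed stably framed manifold. Framed surgeries on spheres of dimension at most $m$ make $M$ an $m$-connected manifold.

We now apply the rational surgery theorem \cite{Bar,Sul,TW}. It says that framed surgeries on spheres of dimension at most $n/2$, representing classes in the kernel of $H_*(f)$, turn $f$ into a rational equivalence, provided that for $4\mid n$ the intersection forms of $M$ and $X$ agree in $W(\Q)$. Both forms are zero there: that of $X$ because $A$ is split, and that of $M$ because it comes from a unimodular integral form of signature zero. The spheres used have dimension greater than $m$, and the spheres replacing them have dimension at least $n/2-1>m$. Hence $M$ stays $m$-connected.
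\end{proof}

\section{Gluing along tori}
\subsection{Connected sums}
\begin{defi}
A \emph{toric class} in a Frobenius algebra $A$ is a pair $(\zeta,T)$ with the following properties. The element $\zeta$ is homogeneous of positive degree and $\zeta^2=0$. The subalgebra $T$ is an exterior algebra on elements of degree one, and multiplication by $\zeta$ maps $T$ bijectively onto $\zeta A$.
\end{defi}

One should think of $\zeta$ as the Poincar\'e dual of a torus with trivial normal bundle. The formula $\zeta\pi(a)=\zeta a$ defines an algebra retraction $\pi:A\to T$. Its kernel is the annihilator of $\zeta$, and in particular contains $\zeta$. The ideal $\zeta A$ is nonzero and so contains the top degree of $A$. Consequently $b\mapsto\int\zeta b$ is a Frobenius structure on $T$.

Let $A'$ and $A''$ be Frobenius algebras of degree $2k$ with toric classes $(\zeta',T)$ and $(\zeta'',T)$, the two exterior algebras being identified. Normalize the integrals so that they induce the same Frobenius structure on $T$. Put
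\[\Pi=\{(a',a'')\in A'\times A'':\pi'(a')=\pi''(a'')\},\qquad J=\{(\zeta'b,-\zeta''b):b\in T\}.\]
Then $J$ is an ideal of the algebra $\Pi$, and we set $A'\#_TA''=\Pi/J$.

\begin{prop}\label{sum}
The algebra $A=A'\#_TA''$ is Frobenius of degree $2k$, and is split if $A'$ and $A''$ are. Its Hilbert polynomial is
\[H_A=H_{A'}+H_{A''}-(1+t^{\deg\zeta'})H_T.\]
It is spanned by subalgebras isomorphic to $A'$ and $A''$. Inside $A$ their copies of $T$ coincide, $\zeta'=\zeta''$, and $\ker\pi'\cdot\ker\pi''=0$.
\end{prop}
\begin{proof}
Give $A'\times A''$ the sum of the two pairings. The pairing of $(\zeta'b,-\zeta''b)$ with $(a',a'')$ is the pairing in $T$ of $b$ with $\pi'(a')-\pi''(a'')$. Therefore $\Pi=J^\perp$. It follows that $J^\perp/J$ carries a nondegenerate pairing, whose Witt class in degree $k$ is the sum of those of $A'$ and $A''$. The Hilbert polynomial is read off from the definition.

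The maps $a'\mapsto(a',\pi'(a'))$ and $a''\mapsto(\pi''(a''),a'')$ are algebra maps into $\Pi$ whose images span $\Pi$. Each image meets $J$ trivially, because $T\cap\zeta'T=0=T\cap\zeta''T$. The remaining assertions are immediate from these formulas.
\end{proof}

\subsection{Pointed algebras}
\begin{defi}
An admissible algebra is \emph{pointed} if it is supplied with a toric class $(z,T)$ where $z$ has degree one.
\end{defi}

In rank $k$ the algebra $T$ then has $2k-1$ generators. The Hilbert polynomial of a Frobenius algebra of degree $2k$ is palindromic, so there is a unique polynomial $\gamma_A\in\Q[\tau]$ of degree at most $k$ such that
\begin{equation}\label{gamma}
H_A(t)=(1+t)^{2k}\,\gamma_A\!\left(\frac{2t}{(1+t)^2}\right).
\end{equation}
Up to the factor $2$, which is convenient for us, this is the $\gamma$-polynomial of \cite{Gal}. It has constant term $1$ and is multiplicative under tensor products. Let $\Gamma_k$ be the set of polynomials $\gamma_A$ of pointed algebras of rank $k$.

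\begin{example}\label{surface}
Choose $x,y$ of degree one in $\Sigma_{g+1}$ with $xy\neq0$. Then $(x,\Lambda(y))$ is a toric class, so $1+g\tau\in\Gamma_1$ for all $g\geq0$.

If $A$ is admissible then so is $A\otimes\Sigma_{g+1}$. Indeed, a Lagrangian subspace in degree one together with the top degree spans a subspace $L=L^\perp$ of $\Sigma_{g+1}$, and $A\otimes L$ is again its own orthogonal complement. If $A$ is pointed by $(z,T)$ then $A\otimes\Sigma_1$ is pointed by $(z,T\otimes\Sigma_1)$. Hence $\Gamma_k\subset\Gamma_{k+1}$.
\end{example}

\begin{prop}\label{add}
If $\gamma',\gamma''\in\Gamma_k$ then $\gamma'+\gamma''-1\in\Gamma_k$.
\end{prop}
\begin{proof}
Let $A'$ and $A''$ be the corresponding pointed algebras and put $A=A'\#_TA''$. By Proposition \ref{sum}, $A$ is a split Frobenius algebra with $H_A=H_{A'}+H_{A''}-(1+t)^{2k}$, and $(z,T)$ is a toric class in it, where $z=z'=z''$. Only the Koszul property needs proof.

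We have $zA'\cong T(-1)$, so $\bar A'=A'/zA'$ is a linear $A'$-module by Proposition \ref{koszul}(1). By part (2) it is a Koszul algebra. It still retracts onto $T$, and the kernel $K'$ of the retraction is the first syzygy of $T$ over $\bar A'$. So $K'(1)$ is linear over $\bar A'$, again by part (1). The same holds for $\bar A''$ and $K''$.

Now $A/zA$ is the fibre product $\bar A'\times_T\bar A''$. Its ideals $K'$ and $K''$ have zero product, and the quotients by them are $\bar A''$ and $\bar A'$ respectively. By part (3), $A/zA$ is Koszul. Finally $T$ is a retract of $A/zA$, and $zA\cong T(-1)$ is an ideal of square zero. Parts (1) and (3), with $I_1=I_2=zA$, show that $A$ is Koszul.
\end{proof}

The product of a pointed algebra with a surface of higher genus has no evident toric class of degree one. We create one by attaching a handle.

\begin{prop}\label{mult}
If $\gamma\in\Gamma_k$ and $g\geq0$ then $(1+g\tau)\gamma+\tau\in\Gamma_{k+1}$.
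\end{prop}
\begin{proof}
Let $B$ be pointed by $(z,T_B)$, with $\gamma_B=\gamma$. Take $x,y\in\Sigma_{g+1}$ as in Example \ref{surface}. The admissible algebra $A'=B\otimes\Sigma_{g+1}$ has the toric class $(zx,T)$, where $T=T_B\otimes\Lambda(y)$ has $2k$ generators. The exterior algebra $A''=T\otimes\Lambda(v,w)$, with $v,w$ of degree one, is split and has the toric class $(vw,T)$.

Put $A=A'\#_TA''$. This is a split Frobenius algebra, and
\[A=A'\oplus vT\oplus wT,\qquad H_A=H_{A'}+2t(1+t)^{2k}.\]
Thus $\gamma_A=(1+g\tau)\gamma+\tau$. The subalgebra $A'$ acts on $vT$ and $wT$ through $\pi'$. So the associated graded algebra of the filtration $A'\subset A$ is $A'\ltimes T(-1)^{\oplus2}$. It is Koszul by Proposition \ref{koszul}(1),(3), and hence so is $A$. Since $v$ annihilates $\ker\pi'$, we have $vA=vA''$. Therefore $A$ is pointed by $(v,T\otimes\Lambda(w))$.
\end{proof}

So far all the coefficients obtained are nonnegative. The last building block is an exterior version of the algebras in \cite{DV}.

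\begin{prop}\label{negative}
For every integer $x\geq1$ we have $1+10x\tau-x\tau^2\in\Gamma_2$.
\end{prop}
\begin{proof}
Let $S=\Q\ltimes\Q(-1)^2$ and $R=S^{\otimes3}$. Put $A=R\ltimes R^*(-4)$, so that $A_i=R_i\oplus R_{4-i}^*$. This is a Frobenius algebra of degree $4$, and it is split because $R^*$ is isotropic.

The $S$-module $S^*(-1)$ has two generators of degree zero. Its first syzygy is $\Q(-1)^3$, so it is linear. Hence $R^*(-3)$ is linear over the Koszul algebra $R$, and $A$ is Koszul by Proposition \ref{koszul}(3).

Let $e_i,e_i'$ be a basis of $S_1$ in the $i$th factor of $R$, and consider the resulting monomial basis of $R$. Let $z\in R_3^*\subset A_1$ be dual to $e_1e_2e_3$. Then $zA$ is spanned by the duals of the eight divisors of $e_1e_2e_3$. So $(z,\Lambda(e_1,e_2,e_3))$ is a toric class. Finally
\[H_A=(1+2t)^3+t(2+t)^3=(1+t)^4+10t(1+t)^2-2t^2,\]
that is, $\gamma_A=1+5\tau-\tau^2/2$. Glue $2x$ copies of $A$ by Proposition \ref{add}.
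\end{proof}

\section{Prescribing the Hilbert polynomial}
We now show that $\Gamma_k$ contains every integer polynomial whose coefficients have suitable orders of magnitude. As in \cite[Proposition 3.1]{BLLY}, the coefficients are adjusted one at a time from the top.

\begin{prop}\label{numerical}
Given integers $1\leq e\leq k$ and a real number $C\geq1$, there are $\eta>0$ and $K>0$ with the following property. Let $b_1\geq b_2\geq\cdots$ be real numbers with $b_l=1$ for $l>e$ and $b_1\geq Kb_2$. Put $B_j=b_1\cdots b_j$. If $g_1,\ldots,g_k$ are integers such that
\[B_j/C\leq g_j\leq CB_j\quad(j\leq e),\qquad |g_j|\leq\eta B_j\quad(j>e),\]
then $1+g_1\tau+\cdots+g_k\tau^k\in\Gamma_k$.
\end{prop}
\begin{proof}
Let $D\geq1$ be a constant, to be chosen later. Put $X_l=\lceil Db_l\rceil$ for $2\leq l\leq e$ and $X_l=1$ for $l>e$. This sequence is nonincreasing. Put $Y_j=X_2\cdots X_j$, with $Y_1=1$.

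\emph{Blocks.} For an integer $y\geq1$ write $\mu_y(\phi)=(1+y\tau)\phi+\tau$. For $2\leq j\leq k$ and an integer $x\geq1$, a \emph{block of degree $j$ and size $x$} is a polynomial of one of the forms
\begin{align*}
&\mu_{y_j}\cdots\mu_{y_2}(1+x\tau), &&1\leq y_l\leq X_l,\\
&\mu_{X_{j-1}}\cdots\mu_{X_2}(1+10x\tau-x\tau^2), &&j>e.
\end{align*}
Blocks lie in $\Gamma_j\subset\Gamma_k$ by Example \ref{surface} and Propositions \ref{mult} and \ref{negative}. Their leading coefficients are $xy_2\cdots y_j$ and $-xY_j$ respectively; in the second case we use $X_j=1$. In absolute value the coefficients of either kind of block are bounded by those of $(1+10x\tau)\prod_{l=2}^j(1+2X_l\tau)$. So for $1\leq i<j$ the coefficient of $\tau^i$ has absolute value at most
\begin{equation}\label{block}
10\cdot4^k(xY_i+Y_{i+1}).
\end{equation}

Every integer $r$, assumed nonnegative if $j\leq e$, is the sum of the leading coefficients of at most $j+1$ blocks of degree $j$ and size at most $|r|/Y_j+1$. Indeed, for $r\geq0$ use the mixed radix expansion
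\[r=d_1Y_j+\sum_{l=2}^jd_lX_{l+1}\cdots X_j,\qquad 0\leq d_l<X_l\ \text{ for }l\geq2.\]
Each nonzero term is the leading coefficient of a block of the first kind, of size $d_1$ or $1$. For $r<0$, first use the block of the second kind of size $\lceil|r|/Y_j\rceil$. What is left lies in $[0,Y_j)$ and is treated as before.

\emph{The procedure.} Start with the remainder $g_1\tau+\cdots+g_k\tau^k$. For $j=k,k-1,\ldots,2$ in turn, let $r_j$ be the current coefficient of $\tau^j$. Choose blocks $\phi$ for $r=r_j$ as above, and subtract each $\phi-1$ from the remainder. This kills the coefficient of $\tau^j$. Suppose that $r_j\geq0$ for all $j\leq e$, including the final coefficient $r_1$. Then every step is possible, and Proposition \ref{add}, applied to all the blocks and to $1+r_1\tau$, proves the assertion.

\emph{The estimate.} For $1\leq i<j\leq k$ we have
\[\frac{Y_i}{Y_j}\leq\theta_i\frac{B_i}{B_j},\qquad Y_i\leq Y_{i+1}\leq(2D)^kB_i\frac{b_{i+1}}{b_1}\leq\kappa B_i.\]
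Here $\theta_i=1/D$ for $i<e$, $\theta_i=1$ for $i\geq e$, and $\kappa=(2D)^k/K$. Put $\rho_j=|r_j|/B_j$ and $c=20(k+1)4^k$. By (\ref{block}), step $j$ changes the coefficient of $\tau^i$ by at most
\[c(\theta_i\rho_j+\kappa)B_i.\]

For $j>e$ this gives $\rho_j+\kappa\leq\eta+\kappa+c\sum_{j'>j}(\rho_{j'}+\kappa)$, and so $\rho_j+\kappa\leq(1+c)^{k-j}(\eta+\kappa)$. Altogether the steps $j>e$ change a lower coefficient, that of $\tau^i$, by at most $(1+c)^k(\eta+\kappa)B_i$. A step $j\leq e$ with $\rho_j\leq2C$ changes it by at most $c(2C/D+\kappa)B_i$, since then $i<e$.

Choose first $D$, and then $\eta$ and $K$, so that
\[(1+c)^k(\eta+\kappa)+kc(2C/D+\kappa)\leq1/C.\]
Descending induction now shows that $|r_j-g_j|\leq B_j/C$ for all $j\leq e$. In particular $0\leq r_j\leq2CB_j$, as required.
\end{proof}

\section{Realization by closed manifolds}
\subsection{Poincar\'e series}
For a polynomial $Q(u)=\prod_{i=1}^d(1-\alpha_iu)$ put $Q_N(u)=\prod_{i=1}^d(1-\alpha_i^Nu)$.

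\begin{theorem}\label{main}
Let $Q\in\Z[u]$ be a reciprocal polynomial as above. Assume that $\alpha_1>1$ is real and that $|\alpha_i|<\alpha_1$ for $i\geq2$. Then there is an infinite set $\mathcal N$ of even positive integers, with bounded gaps, having the following property. For every $N\in\mathcal N$ and every even $m\geq2$ there is an $m$-connected closed smooth manifold $M$ of dimension $d(m+1)$ which is formal and coformal and satisfies
\[P_M(t)=1/Q_N(t^m).\]
\end{theorem}
\begin{proof}
For even $N$, each $\alpha_i$ equal to $\pm1$ contributes a factor $1-t^m$ to $Q_N(t^m)$. Such a factor is realized by taking the product with $S^{m+1}$, so we may assume that none occurs. The $\alpha_i$ are then algebraic units which fall into pairs $\alpha_i^{\pm1}$, $1\leq i\leq k$, with $d=2k$. Number them so that
\[\alpha_1>|\alpha_2|\geq\cdots\geq|\alpha_e|>1=|\alpha_{e+1}|=\cdots=|\alpha_k|.\]
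Put $\beta_i=\alpha_i^{-N}(\alpha_i^N-1)^2$ and $\gamma(\tau)=\prod_{i=1}^k(1+\beta_i\tau/2)=1+\sum_jg_j\tau^j$. Then
\[Q_N(u)=\prod_{i=1}^k\big((1-u)^2-\beta_iu\big)=(1-u)^{2k}\,\gamma\!\left(\frac{-2u}{(1-u)^2}\right).\]
By (\ref{gamma}) and Proposition \ref{manifold}, it is enough to prove that $\gamma\in\Gamma_k$.

Let $\mathcal O$ be the ring of integers of the splitting field of $Q$. Let $N_0$ be twice the order of the unit group of $\mathcal O/2\mathcal O$. If $N_0\mid N$ then all the $\beta_i$ lie in $4\mathcal O$. The $g_j$ are rational by the last display, so in this case they are integers.

Fix a small $\delta>0$ and consider the positive multiples $N$ of $N_0$ such that
\[\big|\,\alpha_i^N/|\alpha_i|^N-1\big|<\delta\qquad(1\leq i\leq k).\]
These are the return times of a rotation of a compact torus to a neighbourhood of the identity. They therefore form an infinite set with bounded gaps.

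Put $b_i=|\alpha_i|^N/2$ for $i\leq e$ and $b_i=1$ for $i>e$. For large $N$ in our set this sequence is nonincreasing, and
\[|\beta_i/2-b_i|\leq2\delta b_i\quad(i\leq e),\qquad|\beta_i|\leq\delta^2\quad(i>e).\]
Any product of $j$ of the $b_i$, with distinct indices, is at most $B_j=b_1\cdots b_j$. Hence
\[g_j=s_j(b_1,\ldots,b_e)+O(\delta B_j),\]
where $s_j$ is the $j$th elementary symmetric function and the implied constant depends only on $k$. We have $B_j\leq s_j\leq2^kB_j$ for $j\leq e$, and $s_j=0$ for $j>e$.

Take $C=2^{k+1}$ and let $\eta$ and $K$ be given by Proposition \ref{numerical}. If $\delta$ is small enough, the $g_j$ satisfy the inequalities of that proposition. Moreover $b_1/b_2\to\infty$ as $N\to\infty$. Thus $\gamma\in\Gamma_k$ for all large $N$ in our set.
\end{proof}

For the converse statements we use \cite[Theorem 1.4]{BLLY}: if $X$ is a finite simply-connected coformal rational Poincar\'e duality space, then $1/P_X$ is a reciprocal integer polynomial.

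\begin{cor}\label{perron}
For a Perron number $\alpha$ the following conditions are equivalent:
\begin{enumerate}
\item some power of $\alpha$ is reciprocal;
\item for some $N$, the series $1/F_{\alpha,N}$ equals $P_X$ for a finite simply-connected coformal rational Poincar\'e duality space $X$;
\item for infinitely many $N$, it equals $P_M$ for an $N$-connected, formal and coformal, closed smooth manifold $M$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (3) implies (2). If (2) holds then $F_{\alpha,N}$ is reciprocal. So $\alpha^{-N}=\alpha_i^N$ for some $i$, and this is a conjugate of $\alpha^N$. This gives (1).

Finally suppose that $\alpha^l$ is reciprocal. Then $Q(u)=\prod_i(1-\alpha_i^lu)$ satisfies the hypotheses of Theorem \ref{main}. Apply that theorem with $m=lN$, noting that $Q_N(t^{lN})=F_{\alpha,lN}(t)$.
\end{proof}

\begin{example}
The polynomial $u^4-7u^3+13u^2-7u+1$ is irreducible and has four positive roots. Its largest root $\alpha$ thus belongs to the case left open in \cite{BLLY}. For $N=10$ the polynomial $\gamma$ of the proof above is
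\[1+1330272\,\tau+291050496\,\tau^2=\big[(1+7744\tau)(1+37584\tau)+\tau\big]+\big[1+1284943\tau\big]-1.\]
It lies in $\Gamma_2$ by Propositions \ref{add} and \ref{mult}. So $1/F_{\alpha,10}$ is the loop space series of a $10$-connected closed manifold of dimension $44$.
\end{example}

\subsection{Growth rates}
\begin{defi}
A \emph{bi-Perron unit} is a real algebraic unit $\lambda>1$ all of whose conjugates $z$ satisfy $\lambda^{-1}\leq|z|\leq\lambda$.
\end{defi}

\begin{theorem}\label{growth}
For a real number $\lambda>1$ the following conditions are equivalent:
\begin{enumerate}
\item $\lambda=\lambda(X)$ for a finite simply-connected coformal rational Poincar\'e duality space $X$;
\item $\lambda=\lambda(M)$ for formal and coformal closed smooth manifolds $M$ of arbitrarily high connectivity;
\item $\lambda$ is a bi-Perron unit.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Assume (1). The reciprocal polynomial $1/P_X$ has constant term $1$, so its roots are units. None of them has modulus less than $\lambda^{-1}$, and by reciprocity none has modulus greater than $\lambda$. Since $P_X$ has nonnegative coefficients, Pringsheim's theorem shows that $\lambda^{-1}$ is a root. Hence so are $\lambda$ and all its conjugates, which proves (3).

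Assume (3). By Boyd's theorem \cite{Boyd}, if the roots of largest modulus of an irreducible integer polynomial include a real one, then they differ from it by roots of unity. So some power $\mu=\lambda^l$ is a Perron number, and it is still a bi-Perron unit.

Suppose that a conjugate $z$ of $\mu$ has modulus $\mu^{-1}$, so that $z\bar z\mu^2=1$. Apply a Galois automorphism $\sigma$ with $\sigma(\mu)=z$. We obtain $|\sigma(z)|\,|\sigma(\bar z)|=\mu^2$. As $\mu$ is a Perron number, this forces $\sigma(z)=\sigma(\bar z)=\mu$. Thus $z$ is real and $z=\pm\mu^{-1}$. After doubling $l$ we may therefore assume that every conjugate of $\mu$ other than $\mu^{\pm1}$ lies in the open annulus $\mu^{-1}<|z|<\mu$.

Let $Z$ be the set consisting of the conjugates of $\mu$ and their inverses, and put $Q(u)=\prod_{z\in Z}(1-zu)$. This is a reciprocal integer polynomial, and all elements of $Z$ other than $\mu$ have modulus less than $\mu$. Theorem \ref{main}, with $m=lN$, gives $lN$-connected manifolds $M$ with $P_M(t)=1/Q_N(t^{lN})$ for arbitrarily large $N$. The smallest modulus of a root of $Q_N(t^{lN})$ is $\mu^{-1/l}=\lambda^{-1}$. So $\lambda(M)=\lambda$, and (2) holds.
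\end{proof}

\begin{rem}
The number $\lambda$ need not be reciprocal: the real root of $u^3-u-1$ satisfies (3). On the other hand, consider the largest root of $u^3-7u-1$. It is a Perron number and a unit, so by \cite{BLLY} it is the growth rate of a finite coformal complex. It is approximately $2.71$ and has a conjugate near $-0.14$, so it is not the growth rate of any coformal simply-connected closed manifold.
\end{rem}

\end{document}
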